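\documentclass[11pt]{article}
\usepackage{times}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{proofof}[1]{\begin{proof}[Proof of #1]}{\end{proof}}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\newcommand{\Top}{\mathsf{Top}}
\newcommand{\POS}{\mathsf{POS}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\load}{\mathsf{load}}
\newcommand{\snlb}{\textsf{StochNormLB}}
\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathcal U}
\newcommand{\hx}{\hat x}
\newcommand{\hy}{\hat y}

\title{A Constant-Factor Approximation for Stochastic Minimum-Norm Load Balancing on Identical and Related Machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ibrahimpur and Swamy (FOCS 2020) introduced {\em stochastic minimum-norm load balancing}.
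Jobs with independent random sizes must be assigned to $m$ machines before the sizes are
seen, and the aim is to minimize the expectation of a given monotone, symmetric norm of the
machine loads. For general norms and distributions they obtained an
$O(\log m/\log\log m)$-approximation, and later (SOSA 2022) an $O(\log\log m)$-approximation
for identical machines. No constant factor was known, even for identical machines.

We give a deterministic $O(1)$-approximation for every norm and all job-size distributions
on identical machines, on related machines, and more generally whenever the machines can be
ranked from best to worst. We build on an idea of Chakrabarty and Swamy (ESA 2019) for the
deterministic problem: a relaxation that bounds the norm of the job-cost vector can absorb
one extra job per machine. This lets us round a configuration LP that describes each
machine by $O(\log\log m)$ numbers. We also obtain constant factors for:
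(a) several norms, each with a budget;
(b) the best simultaneous approximation factor of an instance, which we show to be
unbounded even on identical machines; and
(c) unrelated machines of a fixed number of kinds.
\end{abstract}

\section{Introduction}\label{intro}
An instance of {\em stochastic minimum-norm load balancing} (\snlb) has a set $J$ of $n$
jobs and machines $[m]=\{1,\ldots,m\}$. The size of job $j$ on machine $i$ is a nonnegative
random variable $X_{ij}$, and the sizes of different jobs are independent. Each distribution
is given as a finite list of rational values and probabilities. We also have a value oracle
for a norm $f$ on $\R^m$ that is {\em monotone} ($f(x)\le f(y)$ whenever $0\le x\le y$) and
{\em symmetric} (invariant under permutations of the coordinates). An assignment
$\sigma:J\to[m]$, fixed before any size is revealed, induces the random vector
$\load_\sigma$ with coordinates $\load_\sigma(i)=\sum_{j:\sigma(j)=i}X_{ij}$. We want to
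minimize $\E f(\load_\sigma)$.

Call the machines {\em ordered} if $\Pr[X_{ij}>z]\le\Pr[X_{i+1,j}>z]$ for all $j$, all $i<m$
and all $z$. In words, machine $i$ is at least as good as machine $i+1$ for every job.
Identical machines ($X_{ij}=X_j$) are ordered, and so are related machines
($X_{ij}=X_j/v_i$ for speeds $v_1\ge\cdots\ge v_m$). In general, the shape of a job's
distribution may change from one machine to the next. Our main result is the following.

\begin{theorem}\label{main}
There is a deterministic polynomial-time $O(1)$-approximation algorithm for \snlb{} on ordered
machines, and hence on identical and on related machines. The approximation factor is an
absolute constant, independent of $m$, $n$, the norm and the distributions.
\end{theorem}

Earlier guarantees for general norms and distributions all grow with $m$. Ibrahimpur and
Swamy obtain $O(\log m/\log\log m)$ on unrelated machines~\cite{IS20} and $O(\log\log m)$ on
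identical machines~\cite{IS22}. Their work leaves open whether a constant is possible, even
on identical machines. Theorem~\ref{main} settles this for identical and related machines.
Our constant is very large, and we have not tried to reduce it. We do not claim a constant
for arbitrary unrelated machines.

In Section~\ref{extn} we extend the constant-factor guarantee to:
(a) {\em multi-norm load balancing}, where the expectation of each of several norms has a
budget;
(b) the best {\em simultaneous approximation factor} of an instance; and
(c) unrelated machines that can be divided into a constant number of ordered families.

\paragraph{Motivation and perspective.}
Monotone, symmetric norms include the $\ell_p$ norms and the norms $\Top_\ell$, which add up
the $\ell$ largest absolute values of the coordinates. The class is closed under taking
maxima, so a single norm can express many requirements on the loads at once. Chakrabarty and
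Swamy~\cite{CS19a} initiated the study of load balancing in this generality. For
deterministic sizes they gave a constant-factor approximation, which was improved to
$4+\varepsilon$~\cite{CS19b} and then to $2+\varepsilon$~\cite{IS21}.

For random sizes, constant factors have come one special case at a time. Kleinberg, Rabani
and Tardos~\cite{KRT00} obtained one for the makespan on identical machines, and Gupta,
Kumar, Nagarajan and Shen~\cite{GKNS21} for the makespan on unrelated machines.
Molinaro~\cite{Mol19} handled all $\ell_p$ norms. Ibrahimpur and Swamy~\cite{IS20} handled
$\Top_\ell$ norms with arbitrary distributions, and arbitrary norms with Bernoulli sizes.

The algorithm of~\cite{IS22} for identical machines does not look at the norm: its
assignment is an $O(\log\log m)$-approximation for all norms simultaneously. With
deterministic sizes, list scheduling achieves a constant in this strong sense, and one might
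hope for the same with random sizes. Theorem~\ref{nosimul} rules this out. There are
instances on identical machines in which every assignment is far from optimal for some
$\Top_\ell$ norm. A constant-factor algorithm must therefore decide, based on $f$, which
$\Top_\ell$ norms to favor.

\paragraph{Our techniques.}
By a theorem of~\cite{IS20}, it suffices to match the optimal assignment, up to a constant,
in all expected $\Top_\ell$ norms. Each of these norms leads to a packing constraint on the
{\em effective sizes}~\cite{Hui88,KRT00} of the jobs on a machine. The growing factors
in~\cite{IS20,IS22} come from rounding many such constraints per machine.

We start from the main idea of Chakrabarty and Swamy~\cite{CS19b}. They observe that, in any
schedule, the vector of the $m$ largest job costs has norm at most that of the load vector.
They add this bound to their relaxation, and a filtering step makes it hold for every
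rounding. After that, an error of one job per machine costs only a constant factor. The
observation holds for each realization of the sizes, so it is available to us too. In the
threshold form that we use, it is the bound on ``exceptional'' job sizes
of~\cite{KRT00,GKNS21,IS20}. What we take from~\cite{CS19b} is the way it is used: after
filtering, we may give up on $O(m)$ {\em arbitrary} jobs and hand out $O(1)$ of them to each
machine.

Our contribution is a relaxation that is strong enough to capture the conflicts between the
$\Top_\ell$ norms, yet so small that rounding it gives up on only $O(m)$ jobs. Once the
job-cost vector is paid for, squaring a tail probability changes the corresponding quantile
of a machine's load by only a constant factor. It is then enough to track the load at
probabilities of the form $2^{-2^r}$. We split the machines into classes of sizes
$1,2,4,\ldots$, and a machine in the class of size $2^k$ needs only $O(\log k)$ such
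probabilities. As a result, this class has only $2^{O(\log^4k)}$ essentially different
machine configurations, far fewer than it has machines. We write an LP over these
configurations and round its configuration variables down. The jobs that lose their places
are absorbed through the job-cost bound.

Several ingredients are standard. Filtering is due to Lin and Vitter~\cite{LV92}, and the
extreme-point argument to Lenstra, Shmoys and Tardos~\cite{LST90}. Slots for big vectors,
with fractional capacity for small ones, appear in approximation schemes for vector
scheduling~\cite{CK04,BW12}. The squaring of tail probabilities is the argument of
Hoffmann-J{\o}rgensen~\cite{HJ74}. Doubly exponential parameters for effective sizes were
used in~\cite{GKNS20}, and geometrically growing classes of related machines
in~\cite{IKPS18}.

\paragraph{Other related work.}
Much smaller factors are known for special distributions. For Poisson sizes on identical
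machines, Goel and Indyk~\cite{GI99} gave a $2$-approximation for the makespan, and De,
Khanna, Li and Nikpey~\cite{DKLN20} gave an approximation scheme. Ibrahimpur and
Swamy~\cite{IS21} obtained an approximation scheme in this setting for all monotone,
symmetric norms. Models in which some decisions can wait until sizes are revealed are studied
in~\cite{EGMMZ23,AGIOS26}. Here both the algorithm and the optimum fix the assignment in
advance.

\section{A linear-programming relaxation}\label{relax}
Each job runs on only one machine, so the law of $\load_\sigma$ depends only on the laws of
the individual $X_{ij}$. We may therefore generate $X_{1j},\ldots,X_{mj}$ by applying their
quantile functions to one uniform random variable, drawn independently for each $j$. Then
$X_{1j}\le X_{2j}\le\cdots\le X_{mj}$ holds in every outcome. The coordinates of
$\load_\sigma$ are independent, since they involve disjoint sets of jobs.

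Write $z^+=\max\{z,0\}$, and let $\POS$ be the set of powers of two in $[m]$. Elsewhere,
powers of two may have negative exponents. We use two results of Ibrahimpur and Swamy.

\begin{theorem}[Lemma 4.2 and Theorem 5.2 in~\cite{IS20}; see also~\cite{IS22}]\label{is}
Let $Y$ and $W$ be random vectors in $\R^m_+$, each with independent coordinates.
\begin{enumerate}[(i),itemsep=0ex,topsep=0.5ex]
\item Let $\ell\in[m]$ and $\theta>0$. If
$\sum_i\E[Y_i\mathbf 1_{Y_i\ge\theta}]>\ell\theta$, then $\E\Top_\ell(Y)>\ell\theta/2$.
\item If $\E\Top_\ell(Y)\le\alpha\,\E\Top_\ell(W)$ for all $\ell\in\POS$, then
$\E f(Y)\le56\alpha\,\E f(W)$ for every monotone, symmetric norm $f$.
\end{enumerate}
\end{theorem}

For $\lambda>1$, the {\em effective size} of a random variable $Z\in[0,1]$ is
$\beta_\lambda(Z):=\log_\lambda\E\lambda^Z$. It lies in $[\E Z,1]$. The next claim is a
variant of estimates in~\cite{KRT00,IS20}. We prove it in Appendix~\ref{app}.

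\begin{claim}\label{tail}
Let $S=\sum_jZ_j$ be a finite sum of independent random variables in $[0,1]$, and let
$\lambda\ge4$.
\begin{enumerate}[(i),itemsep=0ex,topsep=0.5ex]
\item If $\sum_j\beta_\lambda(Z_j)>4$, then $\Pr[S\ge2]>\lambda^{-4}$.
\item If $\sum_j\beta_\lambda(Z_j)\le9\omega$ with $\omega\in[0,1]$, then $\E S\le9\omega$
and $\E(S-17)^+\le\omega\lambda^{-8}$.
\end{enumerate}
\end{claim}

The relaxation depends on a {\em target} $u\in\R^m$ with $u_1\ge\cdots\ge u_m>0$, which
stands for the expected sorted load vector. Section~\ref{solve} explains how to choose it.
For $\ell\in\POS$, let $\theta_\ell$ be the smallest power of two that is at least
$2\Top_\ell(u)/\ell$, and put $T:=\theta_1$. Then $\ell\theta_\ell$ is the smallest power of
two that is at least $2\Top_\ell(u)$, so
\begin{equation}\label{thetas}
2\Top_\ell(u)\le\ell\theta_\ell<4\Top_\ell(u)\qquad\text{and}\qquad T\le\ell\theta_\ell .
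\end{equation}

\paragraph{Classes and types.}
For $0\le k\le\lfloor\log_2m\rfloor$, {\em class $k$} consists of the machines $i$ with
$2^k\le i<2^{k+1}$. Let $X^k_j:=X_{2^k,j}$ be the size of $j$ on the best machine of this
class. Define
\[
\lambda_r:=2^{2^r}\quad(r\ge1),\qquad
d_k:=1+\lceil\log_2(k+1)\rceil,\qquad
\T_k:=\bigl\{2^aT:\ a\in\mathbb Z,\ -2k\le a\le16(k+1)\bigr\}.
\]
Thus $\lambda_1=4$, $\lambda_{r+1}=\lambda_r^2$ and $4^{k+1}\le\lambda_{d_k}\le16^{k+1}$. We
write $d$ for $d_k$ when the class is clear.

A {\em type} is a tuple $\tau=(k;t_1,\ldots,t_d)$ with all $t_r\in\T_k$, and $k(\tau)$
denotes its class. For each job $j$ and each $r\in[d]$, set
$Z^\tau_{jr}:=\min\{X^k_j/t_r,1\}$ and fix a rational number $b^\tau_{jr}$ with%
\footnote{This avoids irrational coefficients. Since $\beta_\lambda(Z)\ge\E Z$, polynomially
many bits of precision suffice to compute such a number.}
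\[
\beta_{\lambda_r}(Z^\tau_{jr})\ \le\ b^\tau_{jr}\ \le\ \min\bigl\{1,\ 2\beta_{\lambda_r}(Z^\tau_{jr})\bigr\}.
\]
A machine of type $\tau$ is meant to receive jobs whose vectors $b^\tau_j\in[0,1]^d$ add up to
$O(1)$ in every coordinate. We estimate its expected excess over a threshold $\theta$ by the
{\em penalty}
\[
g_\tau(\theta):=\begin{cases}
\theta\lambda_r^{-8}&\text{if $r$ is the largest index with $t_r\le\theta$,}\\
t_1&\text{if there is no such index.}
\end{cases}
\]

\paragraph{Shapes and patterns.}
Job $j$ is {\em small} for $\tau$ if $b^\tau_{jr}\le1/d$ for all $r$, and {\em big} otherwise.
A {\em shape} is a vector in $[0,1]^d$ whose entries are multiples of $1/(8d^2)$. The shape of
a big job is obtained by rounding each entry of $b^\tau_j$ up to such a multiple. A
{\em pattern} $\pi$ is a multiset of at most $8d^2$ shapes whose sum is at most $9$ in every
coordinate, and $\pi(s)$ is the multiplicity of shape $s$ in it. Let $A_k$, $B_k$ and $C_k$ be
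the numbers of types, shapes and patterns in class $k$.

\begin{claim}\label{count}
Let $N_k:=A_k(1+d_k+B_k+8d_k^2C_k)$. There is an absolute integer constant $\Gamma$ such that
$4\cdot2^k+N_k\le\Gamma2^k$ for all $k\ge0$.
\end{claim}

\begin{proof}
We have $A_k=(18k+17)^d$, $B_k=(8d^2+1)^d$ and $C_k\le(B_k+1)^{8d^2}$, where
$d=O(\log(k+2))$. Hence $\log_2N_k=O(\log^4(k+2))$, and so $N_k/2^k$ is bounded.
\end{proof}

The variable $x_{j\tau}$ indicates that job $j$ goes to a machine of type $\tau$. The variable
$y_{\tau\pi}$ counts the machines of type $\tau$ whose big jobs form pattern $\pi$, and
$y_\tau$ abbreviates $\sum_\pi y_{\tau\pi}$. Let $\mathrm{LP}(u)$ be the following system in
nonnegative variables.
\begin{alignat}{2}
\sum_\tau x_{j\tau}&=1&\qquad&\forall j\in J\label{asgn}\\
\sum_{\tau:\,k(\tau)=k}y_\tau&\le2^k&&\forall k\label{mach}\\
\sum_{j\text{ big for $\tau$, of shape }s}x_{j\tau}&\le\sum_\pi\pi(s)\,y_{\tau\pi}&&\forall\tau,\ \forall s\label{slots}\\
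\sum_{j\text{ small for }\tau}b^\tau_{jr}\,x_{j\tau}&\le8y_\tau&&\forall\tau,\ \forall r\in[d_{k(\tau)}]\label{small}\\
\sum_\tau g_\tau(\theta_\ell)\,y_\tau&\le514\,\ell\theta_\ell&&\forall\ell\in\POS\label{loads}\\
\sum_{j,\tau}\E\bigl(X^{k(\tau)}_j-\theta_\ell\bigr)^+x_{j\tau}&\le\ell\theta_\ell&&\forall\ell\in\POS\label{jobs}
\end{alignat}
By Claim~\ref{count}, the system has polynomial size. Constraints \eqref{loads} bound the load
vector. Constraints \eqref{jobs} bound the job-cost vector: for an integral $x$, they imply
that the $\ell$ largest job sizes have expected sum at most $2\ell\theta_\ell$.

\begin{theorem}\label{valid}
If some assignment $\sigma^*$ satisfies $\E\Top_\ell(\load_{\sigma^*})\le\Top_\ell(u)$ for all
$\ell\in\POS$, then $\mathrm{LP}(u)$ is feasible.
\end{theorem}

\begin{proof}
For a machine $i$ of class $k$, let $J_i$ be its set of jobs under $\sigma^*$, and put
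$W_i:=\sum_{j\in J_i}X^k_j\le\load_{\sigma^*}(i)$. Then $\E W_i\le u_1\le T$. By
\eqref{thetas} and Theorem~\ref{is}(i), applied to $\load_{\sigma^*}$,
\begin{equation}\label{excess}
\sum_i\E(W_i-\theta_\ell)^+\le\ell\theta_\ell\qquad\text{for all }\ell\in\POS.
\end{equation}

We first give machine $i$ a type. Say that $t\in\T_k$ {\em passes level $r$} if
$\sum_{j\in J_i}\beta_{\lambda_r}\bigl(\min\{X^k_j/t,1\}\bigr)\le4$. By Claim~\ref{tail}(i),
\begin{equation}\label{fail}
\text{if $t$ does not pass level $r$, then}\quad\Pr[W_i\ge2t]>\lambda_r^{-4}.
\end{equation}
For $r\in[d]$, the largest element of $\T_k$ is at least $\lambda_r^4T$. It passes level $r$,
since otherwise \eqref{fail} would give $\E W_i>2T$. Let $t_r$ be the smallest element of
$\T_k$ that passes level $r$, and give machine $i$ the type $\tau=(k;t_1,\ldots,t_d)$.

We now have $\sum_{j\in J_i}b^\tau_{jr}\le8$ for each $r$. The entries of a big job add up to
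more than $1/d$, so $J_i$ contains at most $8d^2$ big jobs. Rounding them to shapes adds at
most $1$ to each coordinate of their sum, so these shapes form a pattern. Let $x$ record the
type of each job's machine, and let $y_{\tau\pi}$ count the machines with type $\tau$ and
pattern $\pi$. Constraints \eqref{asgn}--\eqref{small} hold.

The function $z\mapsto(z-\theta)^+$ is superadditive on $\R_+$, so
$\sum_{j\in J_i}(X^k_j-\theta)^+\le(W_i-\theta)^+$ in every outcome. Together with
\eqref{excess}, this gives \eqref{jobs}.

For \eqref{loads}, fix $\ell\in\POS$ and let $\theta=\theta_\ell$. We show that a machine $i$
of class $k$ and type $\tau$ satisfies
\begin{equation}\label{penalty}
g_\tau(\theta)\le512\,\E(W_i-\theta)^++4^{-k}\ell\theta.
\end{equation}
Recall that $\theta$ and all elements of $\T_k$ are powers of two. There are four cases.
\begin{itemize}[itemsep=0ex,topsep=0.5ex]
\item The largest index with $t_r\le\theta$ is $r=d$. Then
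$g_\tau(\theta)=\theta\lambda_d^{-8}\le4^{-k}\theta$.
\item The largest such index is some $r<d$. Then $t_r\le\theta<t_{r+1}$, so $\theta$ belongs
to $\T_k$ and does not pass level $r+1$. By \eqref{fail},
$\E(W_i-\theta)^+\ge\theta\lambda_{r+1}^{-4}=g_\tau(\theta)$.
\item There is no such index, and $t_1=\min\T_k$. Then
$g_\tau(\theta)=4^{-k}T\le4^{-k}\ell\theta$ by \eqref{thetas}.
\item There is no such index, and $t_1>\min\T_k$. Then $\theta\le t_1/2$, and $t_1/2\in\T_k$
does not pass level $1$. By \eqref{fail},
$\E(W_i-\theta)^+\ge4^{-4}\cdot t_1/2=g_\tau(\theta)/512$.
\end{itemize}
Summing \eqref{penalty} over the machines, and using \eqref{excess} and
$\sum_k2^k4^{-k}\le2$, we obtain \eqref{loads}.
\end{proof}

\section{The rounding algorithm}\label{rounding}
The rounding does not use the norm, and its guarantee holds for all norms at once.

\begin{theorem}\label{round}
There is an absolute constant $K$ with the following property. From a feasible solution
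$(x,y)$ to $\mathrm{LP}(u)$, one can compute in polynomial time an assignment $\sigma$ such
that $\E f(\load_\sigma)\le Kf(u)$ for every monotone, symmetric norm $f$.
\end{theorem}

We use the following standard extreme-point argument twice. Its proof is in
Appendix~\ref{app}.

\begin{claim}\label{vertex}
Suppose that jobs are fractionally assigned to bins, with $z\ge0$ and $\sum_az_{ja}=1$ for
each job $j$. Suppose that each bin $a$ has $\rho_a$ constraints of the form
$\sum_jc_jz_{ja}\le B$ with $c\ge0$, and that $z$ satisfies them all. In polynomial time, one
can assign each job $j$ to a bin $a$ with $z_{ja}>0$, and mark at most $\rho_a$ jobs in each
bin $a$, so that the unmarked jobs satisfy all the constraints.
\end{claim}

\begin{proofof}{Theorem~\ref{round}}
The algorithm has four steps. The first three divide the jobs into {\em bundles} and
{\em spare jobs}, and the last puts these on machines.

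\medskip\noindent{\it Step 1: filtering.}
Let $\mu_j$ be the smallest $k$ such that $x$ assigns at least half of job $j$ to classes
$0,\ldots,k$. Define the {\em cost} of $j$ to be the random variable $P_j:=X^{\mu_j}_j$. At
least half of $j$ is assigned to classes $k\ge\mu_j$, where $X^k_j\ge P_j$. So \eqref{jobs}
gives
\begin{equation}\label{cost}
\sum_j\E(P_j-\theta_\ell)^+\le2\ell\theta_\ell\qquad\text{for all }\ell\in\POS.
\end{equation}
Set to zero every $x_{j\tau}$ with $k(\tau)>\mu_j$, and rescale the remaining variables of each
job so that they add up to $1$. The resulting vector $\hx$ is at most $2x$. With $\hy:=2y$, the
pair $(\hx,\hy)$ satisfies \eqref{asgn}, \eqref{slots} and \eqref{small}.

\medskip\noindent{\it Step 2: assigning jobs to types.}
Apply Claim~\ref{vertex} to $\hx$. The bins are the types, and their constraints are
\eqref{slots} and \eqref{small}, with right-hand sides given by $\hy$. Every job $j$ receives a
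type $\tau$ with $k(\tau)\le\mu_j$. Declare the marked jobs spare. A type of class $k$ has at
most $d_k+B_k$ of them.

\medskip\noindent{\it Step 3: forming bundles.}
Fix a type $\tau$ of class $k$, and consider its unmarked jobs. Each bundle $I$ that we form
gets a {\em weight} $\omega_I\in[0,1]$ such that
\begin{equation}\label{bundle}
\sum_{j\in I}b^\tau_{jr}\le9\omega_I\qquad\text{for all }r\in[d].
\end{equation}

For the big jobs, open $\lfloor\hy_{\tau\pi}\rfloor$ bundles of weight $1$ for each pattern
$\pi$. Each of them has $\pi(s)$ slots for jobs of shape $s$. Put as many big jobs as possible
into slots of their shape. These bundles satisfy \eqref{bundle} by the definition of a pattern.
By \eqref{slots}, at most $\sum_\pi\pi(s)$ jobs of shape $s$ find no slot. So at most
$8d^2C_k$ big jobs are left over, and we declare them spare.

The vectors of the small jobs add up to at most $8\hy_\tau$ in each coordinate, by
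\eqref{small}. If $\hy_\tau\le1$, these jobs form one bundle of weight $\hy_\tau$. Otherwise,
divide each small job equally among $\lceil\hy_\tau\rceil$ bins, so that every bin holds at
most $8$ in each of the $d$ coordinates, and apply Claim~\ref{vertex}. Each bin, including its
marked jobs, becomes a bundle of weight $1$. It has at most $d$ marked jobs, and each adds at
most $1/d$ to a coordinate, so \eqref{bundle} holds.

Altogether, type $\tau$ has at most $2\hy_\tau+1=4y_\tau+1$ bundles, and their total weight is
at most $3\hy_\tau=6y_\tau$.

\medskip\noindent{\it Step 4: placing the items.}
An {\em item} is a bundle or a single spare job. Its class is the class of its type. By
\eqref{mach} and Claim~\ref{count}, class $k$ has at most $4\cdot2^k+N_k\le\Gamma2^k$ items.
Put the items of class $0$ on machine $1$. For $k\ge1$, spread the items of class $k$ as evenly
as possible over the $2^{k-1}$ machines of class $k-1$. This defines $\sigma$. Each machine
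receives at most $3\Gamma$ items. A job $j$ in an item of class $k$ has size at most $X^k_j$ on
its machine, and $X^k_j\le P_j$ by Step 2.

\medskip\noindent{\it Analysis.}
Fix $\ell\in\POS$ and let $\theta=\theta_\ell$. For an item $I$ of class $k$, define
$V_I:=\sum_{j\in I}\min\{X^k_j,\theta\}$. The load that $I$ puts on its machine is at most
\[
\sum_{j\in I}X^k_j\ \le\ 17\theta+(V_I-17\theta)^++\sum_{j\in I}(P_j-\theta)^+ .
\]
Any $\ell$ machines hold at most $3\Gamma\ell$ items. Hence, in every outcome,
\begin{equation}\label{topbound}
\Top_\ell(\load_\sigma)\le51\Gamma\ell\theta+\sum_I(V_I-17\theta)^++\sum_j(P_j-\theta)^+ .
\end{equation}
A spare job has $V_I\le\theta$, so it contributes nothing to the first sum. For a bundle $I$ of
type $\tau$, we show that
\begin{equation}\label{bundlepen}
\E(V_I-17\theta)^+\le9\,\omega_I\,g_\tau(\theta).
\end{equation}
Let $S_r:=\sum_{j\in I}Z^\tau_{jr}$. By \eqref{bundle}, Claim~\ref{tail}(ii) applies to $S_r$
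with $\lambda=\lambda_r$ and $\omega=\omega_I$. If $r$ is the largest index with
$t_r\le\theta$, then $V_I\le\theta S_r$, and the left side of \eqref{bundlepen} is at most
$\theta\,\E(S_r-17)^+\le\omega_I\theta\lambda_r^{-8}$. If there is no such index, then
$\theta<t_1$ and $V_I\le t_1S_1$, so the left side is at most $t_1\E S_1\le9\omega_It_1$. This
proves \eqref{bundlepen}.

Take expectations in \eqref{topbound}, and apply \eqref{bundlepen}, the bound $6y_\tau$ on the
total weight of type $\tau$, \eqref{loads} and \eqref{cost}. We get
\[
\E\Top_\ell(\load_\sigma)\le51\Gamma\ell\theta+54\sum_\tau g_\tau(\theta)y_\tau+2\ell\theta
\le K_0\,\ell\theta\le4K_0\Top_\ell(u),
\]
where $K_0:=51\Gamma+54\cdot514+2$. Theorem~\ref{is}(ii), with $W$ equal to the deterministic
vector $u$, now gives the result with $K=224K_0$.
\end{proofof}

\section{Choosing the target}\label{solve}
It remains to find a target $u$ such that $\mathrm{LP}(u)$ is feasible and $f(u)$ is small. We
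enumerate targets, as in~\cite{CS19a,IS20}. We need the classical majorization inequality
(see~\cite{HLP,CS19a}): if $v,v'\in\R^m_+$ and $\Top_\ell(v)\le\Top_\ell(v')$ for all
$\ell\in[m]$, then $f(v)\le f(v')$ for every monotone, symmetric norm $f$.

Let $L:=\sum_j\min_i\E X_{ij}$ and $U:=\sum_j\max_i\E X_{ij}$. If $L=0$, then sending each job
to a machine where its expected size is zero is optimal for every norm. So assume that $L>0$.

\begin{lemma}\label{list}
In polynomial time, and without access to the norm, one can compute a set $\U$ of targets with
the following properties.
\begin{enumerate}[(i),itemsep=0ex,topsep=0.5ex]
\item $\mathrm{LP}(u)$ is feasible for every $u\in\U$.
\item For every assignment $\sigma^*$, there is $u\in\U$ such that
$f(u)\le6\,\E f(\load_{\sigma^*})$ for every monotone, symmetric norm $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $i\in[m]$, let $i'$ be the largest power of two that is at most $i$. Consider the
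nonincreasing vectors $u$ whose entries are powers of two and which satisfy
\[
u_i=u_{i'}\ \text{ for all }i,\qquad L/m\le u_1\le2U,\qquad u_m\ge u_1/(2m).
\]
There are polynomially many choices for $u_1$. Given $u_1$, such a vector is determined by a
monotone sequence of $q:=\lfloor\log_2m\rfloor$ exponents, each taking one of $q+2$ values.
There are $\binom{2q+1}{q}\le2m^2$ such sequences. Let $\U$ consist of those vectors for which
$\mathrm{LP}(u)$ is feasible. Then (i) holds.

For (ii), let $c_i$ be the expectation of the $i$-th largest load under $\sigma^*$. Then
$\Top_\ell(c)=\E\Top_\ell(\load_{\sigma^*})$ and $L/m\le c_1\le U$. Let $u_i$ be the smallest
power of two that is at least $\max\{c_{i'},c_1/m\}$. This vector is among those enumerated.
Since $u\ge c$, Theorem~\ref{valid} shows that $u\in\U$. Since $i'\ge\lceil i/2\rceil$, we have
\[
\Top_\ell(u)\le2\sum_{i\le\ell}c_{\lceil i/2\rceil}+2c_1\le6\Top_\ell(c)
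\qquad\text{for all }\ell\in[m].
\]
So $f(u)\le6f(c)$ by majorization. Finally, $f(c)\le\E f(\load_{\sigma^*})$ by convexity and
symmetry.
\end{proof}

\begin{proofof}{Theorem~\ref{main}}
Use the value oracle to find $u\in\U$ that minimizes $f(u)$. Solve $\mathrm{LP}(u)$ and round
the solution by Theorem~\ref{round}. If $\sigma^*$ is an optimal assignment, then by
Lemma~\ref{list} the output $\sigma$ satisfies
$\E f(\load_\sigma)\le Kf(u)\le6K\,\E f(\load_{\sigma^*})$.
\end{proofof}

\section{Extensions: multiple norms, simultaneous approximation, and few kinds of machines}
\label{extn}

\subsection{Multi-norm load balancing}
Suppose that we have value oracles for monotone, symmetric norms $f_1,\ldots,f_p$, and budgets
$T_1,\ldots,T_p$. We seek an assignment with $\E f_a(\load_\sigma)\le T_a$ for all $a\in[p]$.

\begin{theorem}\label{multi}
On ordered machines, in polynomial time one can either determine that no such assignment
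exists, or find $\sigma$ with $\E f_a(\load_\sigma)\le6KT_a$ for all $a\in[p]$.
\end{theorem}

\begin{proof}
Look for $u\in\U$ with $f_a(u)\le6T_a$ for all $a$. If there is none, then no assignment meets
the budgets, by Lemma~\ref{list}(ii). Otherwise apply Theorem~\ref{round} to $u$.
\end{proof}

\subsection{Simultaneous approximation}
Let $\OPT_f:=\min_\sigma\E f(\load_\sigma)$. Following~\cite{CS19a,CS19b}, let $\alpha^*$ be
the smallest $\alpha$ for which a single assignment $\sigma$ satisfies
$\E f(\load_\sigma)\le\alpha\,\OPT_f$ for all monotone, symmetric norms $f$. On identical
machines, $\alpha^*=O(\log\log m)$~\cite{IS22}. We show that $\alpha^*$ can be approximated
within a constant on each instance, but is not itself bounded by a constant.

\begin{theorem}\label{simul}
On ordered machines, in polynomial time one can find $\sigma$ such that
$\E f(\load_\sigma)\le36K^2\alpha^*\,\OPT_f$ for every monotone, symmetric norm $f$.
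\end{theorem}

\begin{proof}
For $\ell\in[m]$, let $o_\ell:=\min_{u\in\U}\Top_\ell(u)$. Theorem~\ref{round} gives
$\OPT_{\Top_\ell}\le Ko_\ell$. Choose $u\in\U$ to minimize
$\max_{\ell\in[m]}\Top_\ell(u)/o_\ell$, and round a solution to $\mathrm{LP}(u)$.
Lemma~\ref{list}(ii), applied to an assignment attaining $\alpha^*$, shows that this minimum is
at most $6K\alpha^*$.

Now fix $f$. By Lemma~\ref{list}(ii), some $u'\in\U$ has $f(u')\le6\,\OPT_f$. For all $\ell$ we
have $\Top_\ell(u)\le6K\alpha^*o_\ell\le6K\alpha^*\Top_\ell(u')$. By majorization,
$f(u)\le36K\alpha^*\,\OPT_f$, and the rounding loses another factor of $K$.
\end{proof}

\begin{theorem}\label{nosimul}
For every integer $h\ge2$, there is an instance on identical machines with $\alpha^*\ge h/6$.
\end{theorem}

\begin{proof}
Take $2h^2$ colors, and let $F_1,\ldots,F_D$ be all the sets of $h$ colors. For $r\in[D]$,
define
\[
a_r:=(4h)^r,\qquad q_r:=(8hD)^{-(h+1)^{r-1}},\qquad m:=hDq_D^{-h},\qquad\ell_r:=mq_r^h/D .
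\]
Then $q_{r+1}=q_r^{h+1}$, and $\ell_r$ is an integer in $[m]$. Create $m/h$ jobs of each color.
There are $2hm$ jobs in all, and for each $r$, exactly $m$ of them have their color in $F_r$.
The size of job $j$ is $\sum_ra_r\xi_{jr}$, where the sum is over all $r$ such that $F_r$
contains the color of $j$, and the $\xi_{jr}$ are independent Bernoulli variables with mean
$q_r$.

Fix $r$. Give each machine $2h$ jobs, exactly one of which has its color in $F_r$. On each
machine, the terms with index $r$ contribute at most $a_r$, and those with smaller index
contribute at most $2h\sum_{r'<r}a_{r'}\le a_r$. If $r<D$, the terms with larger index have
expected total, over all machines,
\[
m\sum_{r'>r}a_{r'}q_{r'}\le2m\,a_{r+1}q_{r+1}=8hq_r\cdot mq_r^ha_r\le\ell_ra_r .
\]
Hence $\OPT_{\Top_{\ell_r}}\le3\ell_ra_r$.

Now consider any assignment $\sigma$. Divide the jobs on each machine into groups of size $h$,
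leaving out at most $h-1$ jobs per machine. This yields at least $m$ groups. The colors of each
group lie in some $F_r$, so for some $r$ we can select $m/D$ groups whose colors all lie in
$F_r$. Call a selected group {\em active} if $\xi_{jr}=1$ for all its jobs. The number of active
groups is binomial with mean $\ell_r$. An integer mean of a binomial is also its
median~\cite{KB80}, so with probability at least $1/2$ there are at least $\ell_r$ active
groups. Any $\ell_r$ of them lie on at most $\ell_r$ machines and have total size at least
$h\ell_ra_r$. Therefore
$\E\Top_{\ell_r}(\load_\sigma)\ge h\ell_ra_r/2\ge(h/6)\,\OPT_{\Top_{\ell_r}}$.
\end{proof}

\subsection{Few kinds of unrelated machines}
Suppose that the machines are divided into $w$ families. Each family is ordered, and sizes in
different families are unrelated. This includes unrelated machines of $w$ kinds, with any
number of copies of each kind, running at arbitrary speeds.

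\begin{theorem}\label{families}
With $w$ ordered families, \snlb{} has a deterministic polynomial-time $O(w^2)$-approximation
algorithm.
\end{theorem}

\begin{proof}
Number the machines within each family, and form classes and types separately for each family,
with one constraint \eqref{mach} per class. In the proof of Theorem~\ref{valid}, the terms
$4^{-k}\ell\theta$ now add up to at most $2w\ell\theta$. So the relaxation is valid once $514$
is replaced by $512+2w$ in \eqref{loads}.

In Step 1, each job picks a family to which $x$ assigns at least a $1/w$ fraction of it. We
discard its other variables, and define $\mu_j$ using half of the remaining fraction. Then
$\hx\le2wx$, we take $\hy=2wy$, and \eqref{cost} holds with $2w$ in place of $2$. Steps 2--4
are carried out within each family. A class with index $k$ has at most
$4w2^k+N_k\le w\Gamma2^k$ items, and the bundles of type $\tau$ have total weight at most
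$6wy_\tau$. The same analysis gives
\[
\E\Top_\ell(\load_\sigma)\le\bigl(51w\Gamma+54w(512+2w)+2w\bigr)\ell\theta_\ell
=O(w^2)\,\Top_\ell(u).
\]
Section~\ref{solve} applies without change.
\end{proof}

\begin{thebibliography}{99}\small\setlength{\itemsep}{0ex}
\bibitem{AGIOS26} D.~Alem\'an Espinosa, N.~Garg, S.~Ibrahimpur, N.~Olver, and C.~Swamy.
Stochastic load balancing with machine reservations. arXiv:2607.25183, 2026.
\bibitem{BW12} V.~Bonifaci and A.~Wiese. Scheduling unrelated machines of few different types.
arXiv:1205.0974, 2012.
\bibitem{CS19a} D.~Chakrabarty and C.~Swamy. Approximation algorithms for minimum norm and
ordered optimization problems. In {\em STOC}, 2019.
\bibitem{CS19b} D.~Chakrabarty and C.~Swamy. Simpler and better algorithms for minimum-norm
load balancing. In {\em ESA}, 2019. arXiv:1905.00044.
\bibitem{CK04} C.~Chekuri and S.~Khanna. On multidimensional packing problems.
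{\em SIAM J. Comput.}, 33(4), 2004.
\bibitem{DKLN20} A.~De, S.~Khanna, H.~Li, and H.~Nikpey. An efficient PTAS for stochastic load
balancing with Poisson jobs. In {\em ICALP}, 2020.
\bibitem{EGMMZ23} F.~Eberle, A.~Gupta, N.~Megow, B.~Moseley, and R.~Zhou. Configuration
balancing for stochastic requests. In {\em IPCO}, 2023.
\bibitem{GI99} A.~Goel and P.~Indyk. Stochastic load balancing and related problems. In
{\em FOCS}, 1999.
\bibitem{GKNS20} A.~Gupta, A.~Kumar, V.~Nagarajan, and X.~Shen. Stochastic makespan
minimization in structured set systems. In {\em IPCO}, 2020.
\bibitem{GKNS21} A.~Gupta, A.~Kumar, V.~Nagarajan, and X.~Shen. Stochastic load balancing on
unrelated machines. {\em Math. Oper. Res.}, 46(1), 2021.
\bibitem{HLP} G.~H. Hardy, J.~E. Littlewood, and G.~P\'olya. {\em Inequalities}. Cambridge
University Press, 1934.
\bibitem{HJ74} J.~Hoffmann-J{\o}rgensen. Sums of independent Banach space valued random
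variables. {\em Studia Math.}, 52, 1974.
\bibitem{Hui88} J.~Y. Hui. Resource allocation for broadband networks.
{\em IEEE J. Sel. Areas Commun.}, 6(9), 1988.
\bibitem{IS20} S.~Ibrahimpur and C.~Swamy. Approximation algorithms for stochastic minimum-norm
combinatorial optimization. In {\em FOCS}, 2020. Numbering refers to the full version,
arXiv:2010.05127.
\bibitem{IS21} S.~Ibrahimpur and C.~Swamy. Minimum-norm load balancing is (almost) as easy as
minimizing makespan. In {\em ICALP}, 2021.
\bibitem{IS22} S.~Ibrahimpur and C.~Swamy. A simple approximation algorithm for vector
scheduling and applications to stochastic min-norm load balancing. In {\em SOSA}, 2022.
arXiv:2111.07244.
\bibitem{IKPS18} S.~Im, N.~Kell, D.~Panigrahi, and M.~Shadloo. Online load balancing on related
machines. In {\em STOC}, 2018.
\bibitem{KB80} R.~Kaas and J.~M. Buhrman. Mean, median and mode in binomial distributions.
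{\em Statistica Neerlandica}, 34(1), 1980.
\bibitem{KRT00} J.~Kleinberg, Y.~Rabani, and \'E.~Tardos. Allocating bandwidth for bursty
connections. {\em SIAM J. Comput.}, 30(1), 2000.
\bibitem{LST90} J.~K. Lenstra, D.~B. Shmoys, and \'E.~Tardos. Approximation algorithms for
scheduling unrelated parallel machines. {\em Math. Program.}, 46, 1990.
\bibitem{LV92} J.-H. Lin and J.~S. Vitter. $\epsilon$-approximations with minimum packing
constraint violation. In {\em STOC}, 1992.
\bibitem{Mol19} M.~Molinaro. Stochastic $\ell_p$ load balancing and moment problems via the
$L$-function method. In {\em SODA}, 2019.
\end{thebibliography}

\appendix
\section{Proofs from Sections~\ref{relax} and~\ref{rounding}}\label{app}

\begin{proofof}{Claim~\ref{tail}}
By independence, $\sum_j\beta_\lambda(Z_j)=\log_\lambda\E\lambda^S$.

For (i), let $q:=\Pr[S\ge2]$. We first show by induction that $\Pr[S\ge3a]\le q^a$ for all
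integers $a\ge0$. Let $\mathcal E_i$ be the event that $i$ is the first index with
$Z_1+\cdots+Z_i\ge2$. On this event, that partial sum is less than $3$. The event is independent
of the later summands, so
\[
\Pr[S\ge3(a+1)]\le\sum_i\Pr[\mathcal E_i]\,\Pr\Bigl[\sum_{j>i}Z_j\ge3a\Bigr]\le q\,\Pr[S\ge3a].
\]
If $q\le\lambda^{-4}$, it follows that
\[
\E\lambda^S\le\sum_{a\ge0}\lambda^{3(a+1)}q^a\le\lambda^3\sum_{a\ge0}\lambda^{-a}\le\lambda^4,
\]
and hence $\sum_j\beta_\lambda(Z_j)\le4$. This is the contrapositive of (i).

For (ii), the bound on $\E S$ follows from $\E Z_j\le\beta_\lambda(Z_j)$. By the convexity of
$\omega\mapsto\lambda^{9\omega}$, we have
$\E\lambda^S-1\le\lambda^{9\omega}-1\le\omega\lambda^9$. Moreover,
$(S-17)^+\le\lambda^{-17}(\lambda^S-1)$. Indeed, the right side is nonnegative, and for $S>17$
it is at least $\lambda^{S-17}-1\ge S-17$, because $\lambda\ge e$. Taking expectations gives
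$\E(S-17)^+\le\omega\lambda^{-8}$.
\end{proofof}

\begin{proofof}{Claim~\ref{vertex}}
Compute a vertex $z'$ of the polytope of fractional assignments that satisfy the constraints
and whose support is contained in that of $z$. In the matrix formed by the assignment equations
and the bin constraints, the columns of the positive variables of $z'$ are linearly independent.
Otherwise we could perturb $z'$ in two opposite directions and stay in the polytope.

Call a job {\em split} if it has at least two positive variables. Let $F$ be any set of split
jobs, and let $N(F)$ be the set of bins to which $z'$ assigns a positive fraction of some job in
$F$. The positive variables of $F$ give at least $2|F|$ independent columns. Their nonzero
entries lie in at most $|F|+\sum_{a\in N(F)}\rho_a$ rows. Hence $|F|\le\sum_{a\in N(F)}\rho_a$.
By Hall's theorem, a matching computation assigns each split job to a bin in its support, with
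at most $\rho_a$ split jobs in bin $a$. Mark the split jobs, and assign the other jobs as $z'$
does. Since all coefficients are nonnegative, the unmarked jobs satisfy the constraints.
\end{proofof}

\end{document}
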